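\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\git}{/\!/}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\PG}{\langle P\rangle^G}
\newcommand{\PB}{\langle P\rangle_{\mathfrak{B}}}

\title{A short proof of the Vafa-Intriligator formula for semi-positive quotients of linear spaces.}
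\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ontani's Vafa-Intriligator formula writes the generating series of genus zero quasimap invariants of a semi-positive quotient $V\git G$ as a finite sum. Its proof relies on Webb's abelian-nonabelian correspondence for $I$-functions and on the toric residue mirror theorem of Szenes and Vergne. We give a direct proof that uses neither. The fixed loci of the quasimap space are zero schemes in flag bundles, which turns each invariant into a sum of Cauchy integrals. After a generic translation of the weights, these integrals are the Taylor coefficients of the individual terms of the finite sum. Semi-positivity enters through a single inequality, which shows that no term is missed and that the translation can be undone.
\end{abstract}

\subsection*{Notation}
Throughout, $G$ is a connected reductive group over $\CC$, with maximal torus $T$ of rank $r$, Weyl group $W$, roots $\Delta$ and positive roots $\Delta^+$. We fix a representation $V$ of dimension $n$ and a character $\xi\in\chi(G)$. The setting is that of \cite[Section 5]{Ont}: both $G$ and $T$ act freely on their $\xi$-semistable loci, and $V\git T$ is nonempty and proper. The semistable locus for $G$ is denoted by $V^{\mathrm{ss}}$.
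\begin{itemize}
\item The weights of $V$, listed with multiplicity, are $\mathfrak{A}=(\rho_1,\dots,\rho_n)$, and $\kappa$ is their sum. For a cocharacter $d\in\chi(T)^\vee$ we put $d_j:=\langle d,\rho_j\rangle$, and $d\mapsto\delta$ means that $d$ restricts to $\delta\in\chi(G)^\vee$. Since $V\git T$ is proper the weights lie in an open half-space, so we can fix a cocharacter $\zeta$ with $\zeta_j>0$ for all $j$.
\item Characters are linear functions of $u\in\ft:=\chi(T)^\vee_\CC$. Polynomials in $\CC[\ft]$ define cohomology classes on $V\git T$, with $\rho_j$ the class of the $j$-th coordinate divisor. Elements of $\CC[\ft]^W=A^\ast_G(\mathrm{pt})_\CC$ define classes on $V\git G$.
\item A vector $v$ is $T$-semistable when $\xi$ lies in the cone spanned by the $\rho_j$ with $v_j\neq0$. Let $\cI$ be the set of minimal subsets $I\subseteq\{1,\dots,n\}$ with $\xi\in\mathrm{Cone}(\rho_i:i\in I)$. For $I\in\cI$ the weights $(\rho_i)_{i\in I}$ are independent by minimality, and they generate $\chi(T)$ by freeness. The dual basis $(\beta^I_i)_{i\in I}$ of $\chi(T)^\vee$ satisfies $\langle\beta^I_i,\xi\rangle>0$.
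\item The dual tori are $\check G:=\mathrm{Hom}(\chi(G)^\vee,\CC^\ast)\subseteq\check T:=\mathrm{Hom}(\chi(T)^\vee,\CC^\ast)$. The value of $q\in\check T$ on $d$ is written $q^d$.
\end{itemize}

\section{Introduction}
Vafa-Intriligator formulae compute virtual counts of maps from a fixed curve as sums over the solutions of a system of algebraic equations. For Grassmannians they are due to Bertram \cite{Ber}, Siebert-Tian \cite{ST} and Marian-Oprea \cite{MO}. For toric targets, in genus zero, they come from the proof by Szenes and Vergne \cite{SV} of the toric residue mirror conjecture, of which Borisov \cite{Bor} and Karu \cite{Kar} gave algebraic proofs. Ontani \cite{Ont} extended the genus zero formula to semi-positive quotients $V\git G$. The purpose of this paper is to give a short proof of his theorem.

\subsection{The Vafa-Intriligator formula}
Let $Q(V\git G,\delta)$ be the space of degree $\delta$ quasimaps from a parametrised $\PP^1$. A class $P\in A^\ast_G(\mathrm{pt})$ gives a characteristic class $\CW^\delta(P)$ of the universal bundle at $\infty\in\PP^1$. One side of the formula is the series on $\check G$
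\[
\PG(q):=|W|\sum_{\delta\in\chi(G)^\vee}q^\delta\int_{[Q(V\git G,\delta)]^{\vir}}\CW^\delta(P).
\]
For the other side, let $U(\mathfrak{A})\subset\ft$ be the complement of the hyperplanes $\rho_j=0$. Define $p:U(\mathfrak{A})\to\check T$ and its logarithmic Jacobian $D_{\mathfrak{A}}$ by
\begin{equation}\label{pD}
p(u)^d:=\prod_{j=1}^n\rho_j(u)^{d_j},\qquad
D_{\mathfrak{A}}(u):=\det\Big(\sum_{j=1}^n\frac{\langle\beta_a,\rho_j\rangle\langle\beta_b,\rho_j\rangle}{\rho_j(u)}\Big)_{a,b},
\end{equation}
where $\beta_1,\dots,\beta_r$ is any basis of the lattice $\chi(T)^\vee$. Then set
\begin{equation}\label{VIsum}
\PB(q):=\sum_{u\in p^{-1}(q)}\frac{P(u)\prod_{\alpha\in\Delta}\alpha(u)}{D_{\mathfrak{A}}(u)\prod_{j}\rho_j(u)}.
\end{equation}
The two sides are compared through the involution $\sigma$ of $\check T$ given by
\[
\sigma(q)^d:=(-1)^{\sum_{\alpha\in\Delta^+}\langle d,\alpha\rangle}q^d.
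\]
The triple $(V,T,\xi)$ is \textit{semi-positive} if $\langle d,\kappa\rangle\geq0$ whenever $d$ is the degree of a quasimap to $V\git T$. As usual, the \textit{domain of convergence} of a Laurent series is the interior of the set where it converges absolutely.

\begin{mainthm}[Vafa-Intriligator formula, \cite{Ont}]
Let $(V,T,\xi)$ be semi-positive and let $P\in A^\ast_G(\mathrm{pt})$. The sum \eqref{VIsum} defines a rational function on $\check T$, and $\PB\circ\sigma$ restricts to a rational function on $\check G$. The domain of convergence of $\PG$ is nonempty. At each of its points this restriction is regular and
\[
\PG(q)=\PB(\sigma(q)).
\]
\end{mainthm}

The statement in \cite{Ont} places the points of convergence in the domain of definition of $\PB$. This has to be understood after restriction to $\check G$, as above. Example \ref{example} shows that it can fail for $\PB$ as a function on $\check T$.

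\subsection{Outline of the proof}
The argument of \cite{Ont} localises with respect to the rotation of $\PP^1$ and splits the virtual class of each fixed locus along a fibre product. It treats the two factors with Webb's theorem \cite{Web} and an extension of it, applies Martin's formula, and sums the resulting toric series by the main theorem of \cite{SV}. We keep the rotation and Martin's formula, and replace the rest by the three steps below. The other tools we quote are the Atiyah-Bott formula, Siebert's formula for virtual classes, and the holomorphy of the trace of a holomorphic form.

\subsubsection{Abelianisation}
A fixed quasimap is a point of $V\git G$ with two flags, one at $0$ and one at $\infty$, subject to a linear condition. So each fixed locus is the zero scheme of a section of a vector bundle on a flag bundle over $V\git G$. Its virtual class is an Euler class, and integration over the flags gives the abelianisation formula at once. No splitting of virtual classes or comparison of obstruction theories is needed.

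Flag bundles describe the fixed quasimaps with one basepoint in \cite{BCK} for Grassmannians and in \cite{Web} in general. We treat both basepoints together, and work on the ambient flag bundle instead of on the fixed locus. For gauged maps to projective varieties, an abelianisation formula was obtained by other means in \cite{GW}.

\subsubsection{Residues}
We replace each weight $\rho_j$ by $\rho_j+m_j$, that is, we work equivariantly for the torus $(\CC^\ast)^n$ acting on $V\git T$. For generic $m$ each abelian invariant becomes a sum of Cauchy integrals, one for each $I\in\cI$. This is the familiar localisation on toric quasimap spaces \cite{Giv}. It takes the place of the Jeffrey-Kirwan residue.

\subsubsection{Summation}
Near the point where the translated weights indexed by $I$ vanish, the components of the translated map $p$ are local coordinates. In these coordinates the Cauchy integrals are the Taylor coefficients of one term of \eqref{VIsum}. Lemma \ref{estimate} shows that there are no other terms, and that no solution escapes as $m\to0$.

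Matching solutions with torus fixed points is a standard idea of Givental's equivariant mirror symmetry, see \cite[Section 6]{CCIT}. The closest earlier use is by Ontani, Sinha and Xu \cite{OSX} who, building on \cite{MO}, treat flag varieties by localisation, Lagrange inversion and a Gr\"obner degeneration. They use a torus acting on the nonabelian target with isolated fixed points, whereas ours only has to act on $V\git T$. The class $d$ in the proof of Lemma \ref{estimate} is a version of Batyrev's primitive relations \cite{Bat}, and Lemma \ref{proper} is related to the nondegeneracy of the mirror potential near the large radius limit \cite{Iri}.

\section{Quasimap invariants}
A quasimap of degree $\delta$ is a principal $G$-bundle $\cE$ on $\PP^1$ with a generically semistable section of the associated bundle $\cE(V)$, such that $\deg\cE(\CC_w)=\langle\delta,w\rangle$ for all $w\in\chi(G)$. Quasimaps have no automorphisms, because $G$ acts freely on $V^{\mathrm{ss}}$. By \cite[Sections 7.2 and 7.3]{CKM} their moduli space $Q:=Q(V\git G,\delta)$ is proper and has a perfect obstruction theory whose virtual tangent bundle has $K$-class
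\[
\TT=R\pi_\ast\cE(V)-R\pi_\ast\cE(\fg).
\]
Here $\cE$ is the universal bundle and $\pi$ is the projection along $\PP^1$. All of this is equivariant for the action of $\CC^\ast$ that scales the coordinate $t$ of $\PP^1$. We write $z$ for the weight of the function $t^{-1}$. The class $\CW^\delta(P)=P(\cE|_\infty)$ is equivariant too. Its equivariant integral is a polynomial in $z$, whose constant term is the invariant appearing in $\PG$.

\subsection{The fixed loci}
Given a cocharacter $\lambda$ and a representation $U$ of $G$, let $U^{\lambda\geq k}$ be the sum of the weight spaces on which $\lambda$ has weight at least $k$. It is preserved by the parabolic subgroup $H_\lambda$, whose points with values in a ring $A$ are the $g\in G(A)$ with $\lambda(t)g\lambda(t)^{-1}\in G(A[t])$. The Lie algebra of $H_\lambda$ is $\fg^{\lambda\geq0}$.

Let $\mathcal P$ be a principal $G$-bundle on a scheme $S$ of finite type. An \textit{extension} of $\mathcal P$ is a $\CC^\ast$-equivariant $G$-bundle on $S\times\mathbb{A}^1$, equivariantly identified with $\mathcal P\times\CC^\ast$ over $S\times\CC^\ast$. The following classification is well known (compare \cite[Section 1.4]{HL}), and we recall its proof.

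\begin{lem}\label{extensions}
Extensions of $\mathcal P$ correspond to sections of $\coprod_\lambda\mathcal P/H_\lambda\to S$, where $\lambda$ runs over the dominant cocharacters. If $\mathcal P$ is trivial and $g\in G(S)$, the extension given by $gH_\lambda$ has a trivialisation in which a constant vector $v$ of any representation reads $\lambda(t)g^{-1}v$.
\end{lem}
\begin{proof}
Extensions have no automorphisms, so we may work \'etale locally, with $S=\mathrm{Spec}\,A$ and $\mathcal P$ trivial. Let $\cE$ be an extension. A homomorphism $\CC^\ast\to G$ over $S$ is \'etale locally conjugate to a unique constant dominant cocharacter \cite[Exp. XI, \S5]{SGA}. We may therefore assume that $\cE|_{t=0}$ has a trivialisation in which $\CC^\ast$ acts by such a $\lambda$.

Twist the action on $\cE$ by $\lambda^{-1}$, using the $G$-action. This grades the smooth $A[t]$-algebra $\cO(\cE)$, with $t$ of degree one, and the trivialisation is a graded homomorphism $\cO(\cE)\to A[t]/(t)$. By smoothness a graded homomorphism to $A[t]/(t^k)$ lifts to $A[t]/(t^{k+1})$, and the degree preserving part of a lift is again a homomorphism. These lifts stabilise in each degree. They give a section of $\cE$ over $S\times\mathbb{A}^1$ which is equivariant for the twisted action. If $g\in G(A)$ is its value at $t=1$, this is a trivialisation of the stated form.

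Finally, $g$ and $g'$ give the same extension exactly when $\lambda(t)g^{-1}g'\lambda(t)^{-1}$ lies in $G(A[t])$, that is, when $gH_\lambda=g'H_\lambda$.
\end{proof}

For dominant cocharacters $\lambda,\mu$ consider the smooth projective varieties
\[
\FF:=G/H_\lambda\times G/H_\mu,\qquad Y:=(V^{\mathrm{ss}}\times\FF)/G.
\]
Thus $Y$ is a bundle over $V\git G$ with fibre $\FF$. A $G$-equivariant bundle on $\FF$ descends to $Y$, and we use the same symbol for both. A representation $U$ has subbundles $U_0^{\geq k}$ and $U_\infty^{\geq k}$, with fibres $gU^{\lambda\geq k}$ and $hU^{\mu\geq k}$ over $(gH_\lambda,hH_\mu)$.

\begin{definition}
Let $N:=V/V_0^{\geq0}\oplus V/V_\infty^{\geq0}$. We denote by $F_{\lambda,\mu}\subseteq Y$ the zero scheme of the section of $N$ induced by the tautological vector $v\in V^{\mathrm{ss}}$.
\end{definition}

Apply Lemma \ref{extensions} to the trivial bundle on $\FF$, using $\lambda$ at $0$ and using $\mu$, with the coordinate $t^{-1}$, at $\infty$. This gives a $G\times\CC^\ast$-equivariant principal bundle $\cE$ on $\FF\times\PP^1$, which descends to $Y\times\PP^1$.

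\begin{pro}\label{fixed}
The fixed locus $Q^{\CC^\ast}$ is, as a scheme, the disjoint union of the $F_{\lambda,\mu}$ over the dominant $\lambda,\mu$ with $\lambda+\mu\mapsto\delta$. The universal bundle restricts to $\cE$.
\end{pro}
\begin{proof}
Since quasimaps have no automorphisms, an $S$-point of $Q^{\CC^\ast}$ is a family of quasimaps with a $\CC^\ast$-equivariant structure preserving the section. The locus where the section is semistable is open, invariant and dense in every fibre, so it contains $S\times\CC^\ast$. There the family is pulled back from $S\times\{1\}$. The family therefore amounts to a morphism $S\to V\git G$, together with extensions over $0$ and $\infty$ of the induced $G$-bundle in which the constant section $v$ is regular.

By Lemma \ref{extensions}, the morphism and the two extensions form a map from $S$ to the union of the varieties $Y$. Regularity of $\lambda(t)g^{-1}v$ at $0$ and of $\mu(t^{-1})h^{-1}v$ at $\infty$ is the vanishing of the section of $N$. For $w\in\chi(G)$ the line bundle $\cE(\CC_w)$ has degree $\langle\lambda+\mu,w\rangle$, which gives the condition on the degree.
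\end{proof}

\subsection{Virtual classes}
The section $t^{-k}v$ of $\cE(U)$ is regular at $0$ when $v\in U_0^{\geq k}$, and at $\infty$ when $v\in U_\infty^{\geq-k}$. So the \v{C}ech complex of $\cE(U)$ for the two standard charts is the direct sum of the complexes $t^{-k}[U_0^{\geq k}\oplus U_\infty^{\geq-k}\to U]$. These are acyclic for large $|k|$, and in equivariant $K$-theory
\begin{equation}\label{cech}
K(U):=R\pi_\ast\cE(U)=\sum_{k\in\mathbb{Z}}t^{-k}\big(U_0^{\geq k}+U_\infty^{\geq-k}-U\big).
\end{equation}
In particular $\TT=K(V)-K(\fg)$ is defined on the whole of $Y$, and equivariantly on $\FF$. The fixed parts of $K(V)$ and $K(\fg)$ are $V-N$ and $\fg-T_\FF$, so
\begin{equation}\label{fixedpart}
\TT^{\mathrm{fix}}=V-\fg+T_\FF-N=T_Y-N.
\end{equation}

\begin{pro}\label{localised}
In $\CC^\ast$-equivariant cohomology,
\[
\int_{[Q]^{\vir}}\CW^\delta(P)=\sum_{\substack{\lambda,\mu\ \mathrm{dominant}\\ \lambda+\mu\mapsto\delta}}\int_Y\gamma,\qquad\text{where }\ \gamma:=\frac{P(\cE|_\infty)\,e(N)}{e(\TT^{\mathrm{mov}})}.
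\]
\end{pro}
\begin{proof}
The virtual localisation theorem \cite{GP,CKL} gives each $F_{\lambda,\mu}$ a perfect obstruction theory with virtual tangent class $\TT^{\mathrm{fix}}$. It expresses the left-hand side as the sum of the integrals of $P(\cE|_\infty)/e(\TT^{\mathrm{mov}})$ over the classes $[F_{\lambda,\mu}]^{\vir}$.

By Siebert's formula \cite[Theorem 4.6]{Sie}, the virtual class of a projective scheme depends only on the scheme and on the $K$-class of the virtual tangent bundle. By \eqref{fixedpart} we may then use the standard obstruction theory of a zero scheme, whose virtual class pushes forward to $e(N)\cap[Y]$. If $F_{\lambda,\mu}$ is empty, then $e(N)=0$ on $Y$ and the term vanishes.
\end{proof}

\section{Abelianisation}
We use two classical integration formulae. The first is that of Atiyah and Bott \cite{AB}: if a torus acts on a smooth projective variety with isolated fixed points, the integral of an equivariant class is the sum of its restrictions to these points, each divided by the product of the tangent weights. The second is that of Martin \cite[Theorem B]{Mar}, see also \cite{ES,Mad}: under our standing hypotheses,
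\begin{equation}\label{martin}
\int_{V\git G}f=\frac1{|W|}\int_{V\git T}f\prod_{\alpha\in\Delta}\alpha\qquad\text{for all }f\in\CC[\ft]^W.
\end{equation}

For integers $a,b$ put
\[
E(x;a,b):=\prod_{k\in\mathbb{Z}}(x+kz)^{[k\leq a]+[k\geq-b]-1},
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. This is the equivariant Euler class of the cohomology of $\cO(a\cdot0+b\cdot\infty)$, tensored with a line of weight $x$. For $a+b\geq0$ it equals $\prod_{k=-b}^a(x+kz)$. Comparing exponents, we find
\begin{gather}
E(x;a,b)=E(x-bz;a+b,0),\label{shift}\\
E(x;a,b)\,E(-x;-a,-b)=(-1)^{a+b+1}(x+az)(x-bz),\label{pair}\\
x/E(x;a,b)\text{ is regular at }x=0\text{, and vanishes there unless }a,b\geq0.\label{vanish}
\end{gather}

\begin{definition}
For a cocharacter $d$ and $f\in\CC[\ft]$ we set
\begin{equation}\label{Jd}
J_d(f):=\sum_{\lambda+\mu=d}\ \int_{V\git T}f(u-\mu z)\prod_{j=1}^n\frac{\rho_j}{E(\rho_j;\lambda_j,\mu_j)},
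\end{equation}
where $\lambda,\mu$ are arbitrary cocharacters. We extend $J_d$ linearly over $\CC[z]$.
\end{definition}

By \eqref{vanish} the integrand is divisible by the product of the $\rho_j$ with $\lambda_j<0$ or $\mu_j<0$. The corresponding divisors have empty intersection, unless there is $I\in\cI$ with $\lambda_i,\mu_i\geq0$ for all $i\in I$. In that case the equality
\[
\sum_{i\in I}\langle\beta_i^I,\xi\rangle(\lambda_i+\mu_i)=\langle d,\xi\rangle
\]
bounds $\lambda$ and $\mu$. So \eqref{Jd} has finitely many nonzero terms, even after summing over all $d\mapsto\delta$.

\begin{theorem}[Abelianisation]\label{abelianisation}
In $\CC^\ast$-equivariant cohomology,
\[
\int_{[Q]^{\vir}}\CW^\delta(P)=\frac1{|W|}\sum_{d\mapsto\delta}J_d(f_d),\qquad
f_d:=P\prod_{\alpha\in\Delta^+}(-1)^{\langle d,\alpha\rangle+1}\alpha\,(\alpha+\langle d,\alpha\rangle z).
\]
\end{theorem}
\begin{proof}
Take a term of Proposition \ref{localised} and expand $\gamma$ in $z^{-1}$, with coefficients in $H^\ast_G(\FF)$. Integrating along the fibres of $Y\to V\git G$ and applying \eqref{martin} gives
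\[
\int_Y\gamma=\frac1{|W|}\int_{V\git T}\Big(\prod_{\alpha\in\Delta}\alpha\Big)\int_\FF\gamma.
\]
We compute $\int_\FF\gamma$ by the Atiyah-Bott formula. The $T$-fixed points of $\FF$ are indexed by the pairs $(\lambda',\mu')\in W\lambda\times W\mu$. At such a point $\cE$ is induced from a $T$-bundle, whose line bundle for a character $w$ is
\[
\CC_w\otimes\cO(a\cdot0+b\cdot\infty),\qquad a=\langle\lambda',w\rangle,\quad b=\langle\mu',w\rangle.
\]
The fibre at $\infty$ is spanned by $t^b$ and has weight $w-bz$, so $P(\cE|_\infty)$ restricts to $P(u-\mu'z)$. Moreover \eqref{fixedpart} gives
\[
N-\TT^{\mathrm{mov}}-T_\FF=\big(V-K(V)\big)-\big(\fg-K(\fg)\big),
\]
and the zero weights of $\fg$ cancel on the right. By \eqref{cech}, the point contributes
\[
P(u-\mu'z)\prod_{j=1}^n\frac{\rho_j}{E(\rho_j;\lambda'_j,\mu'_j)}\prod_{\alpha\in\Delta}\frac{E(\alpha;\langle\lambda',\alpha\rangle,\langle\mu',\alpha\rangle)}{\alpha}.
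\]
Multiply by $\prod_{\alpha\in\Delta}\alpha$ and pair opposite roots using \eqref{pair}. The result is the integrand of $J_d(f_d)$ indexed by $(\lambda',\mu')$, where $d=\lambda'+\mu'$. As $(\lambda,\mu)$ runs over the dominant pairs, every pair with $\lambda'+\mu'\mapsto\delta$ occurs exactly once.
\end{proof}

\begin{rem}
For $G=T$ the theorem identifies $J_d$ with the equivariant invariants of $V\git T$. It is therefore the abelianisation formula of \cite{Ont}.
\end{rem}

\section{Residue formulae}
For $m\in\CC^n$ consider the affine functions
\[
x_j:=\rho_j(u)+m_j,\qquad j=1,\dots,n.
\]
For $I\in\cI$ the functions $(x_i)_{i\in I}$ are coordinates on $\ft$. Let $u_I$ be their common zero and let $dx_I$ be their volume form. We call $m$ \textit{generic} if $x_j(u_I)\neq0$ for all $I\in\cI$ and $j\notin I$. This excludes finitely many hyperplanes, and it makes the points $u_I$ distinct.

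\begin{definition}
For generic $m$, let $\Gamma_I$ be a torus $\{|x_i|=\varrho,\ i\in I\}$ with its standard orientation. Here $\varrho$ is so small that no $x_j$ with $j\notin I$ vanishes on the corresponding closed polydisc. For $f\in\CC[\ft]$ we set
\[
R_d(f;m):=\sum_{I\in\cI}\frac1{(2\pi\sqrt{-1})^r}\int_{\Gamma_I}\frac{f\,dx_I}{\prod_jx_j^{1+d_j}}.
\]
\end{definition}

\begin{pro}\label{residues}
The function $R_d(f;m)$ is a polynomial in $m$, the sum $J_d(f)$ is a polynomial in $z$, and $R_d(f;0)=J_d(f)|_{z=0}$.
\end{pro}
\begin{proof}
We first record the Atiyah-Bott formula for toric varieties. Take a list of affine functions $\ell_a=\rho_{j(a)}+c_a$, for $a=1,\dots,L$, and let $T$ act on $\CC^L$ through their linear parts. The quotient $X_\ell:=\CC^L\git T$ with stability $\xi$ is smooth and projective, possibly empty. The torus $(\CC^\ast)^L$ acts on it, and we regard the $c_a$ as its equivariant parameters. The fixed points are the subsets $A$ which $a\mapsto j(a)$ maps bijectively onto an element of $\cI$. If $u_A$ is the common zero of $(\ell_a)_{a\in A}$, then for a polynomial $\varphi$
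\begin{equation}\label{toric}
\int_{X_\ell}\varphi=\sum_A\frac{\varphi(u_A)}{\prod_{a\notin A}\ell_a(u_A)}
\end{equation}
whenever the denominators are nonzero. The left-hand side is a polynomial in $c$.

Now, for generic $m$ and small $z$, consider
\[
\Sigma(m,z):=\sum_{I\in\cI}\frac1{(2\pi\sqrt{-1})^r}\int_{\Gamma_I}\frac{f\,dx_I}{\prod_jE(x_j;d_j,0)}.
\]
This is holomorphic in $z$, and $\Sigma(m,0)=R_d(f;m)$. The factors with $j\notin I$ are units on the polydisc of $\Gamma_I$. So for $z\neq0$, Cauchy's formula evaluates the $I$-th term as the sum of the simple residues at the points $u_I-\mu z$, where $\mu$ runs over the cocharacters with $0\leq\mu_i\leq d_i$ for all $i\in I$. We read this sum of residues in two ways.

First, it is the right-hand side of \eqref{toric} for the list of all $x_j+kz$ with $0\leq k\leq d_j$, and for
\[
\varphi=f\prod_j\prod_{d_j<k<0}(x_j+kz).
\]
Hence $\Sigma$ is a polynomial in $(m,z)$.

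Second, translate each residue to $u_I$ using \eqref{shift}. This gives an identity of rational functions of $(m,z)$:
\[
\Sigma(m,z)=\sum_{\lambda+\mu=d}\ \sum_{I\in\cI}\frac{\varphi_{\lambda,\mu}(u_I)}{\prod_{j\notin I}x_j(u_I)},\qquad
\varphi_{\lambda,\mu}:=f(u-\mu z)\prod_j\frac{x_j}{E(x_j;\lambda_j,\mu_j)}.
\]
We have dropped the condition $0\leq\mu_i\leq d_i$, since the other terms vanish by \eqref{vanish}. For fixed $z\neq0$ the function $\varphi_{\lambda,\mu}$ is holomorphic near $(u,m)=0$. Apply \eqref{toric}, for the list $x_1,\dots,x_n$, to its homogeneous components. It follows that the inner sum tends to $\int_{V\git T}\varphi_{\lambda,\mu}|_{m=0}$ as $m\to0$ along a generic line.

Thus $J_d(f)=\Sigma(0,z)$ and $R_d(f;m)=\Sigma(m,0)$, which proves all three claims.
\end{proof}

Setting $z=0$ in Theorem \ref{abelianisation} now gives the following.

\begin{cor}\label{noneq}
The non-equivariant invariants are the finite sums
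\[
\int_{[Q]^{\vir}}\CW^\delta(P)=\frac1{|W|}\sum_{d\mapsto\delta}(-1)^{\sum_{\alpha\in\Delta^+}\langle d,\alpha\rangle}R_d\Big(P\prod_{\alpha\in\Delta}\alpha\,;\,0\Big).
\]
\end{cor}

\section{The Vafa-Intriligator formula}
From now on $(V,T,\xi)$ is semi-positive. Each $d=\beta^I_i$ is the degree of a quasimap to $V\git T$: choose nonzero sections of $\cO(d_j)$ for $j\in I$, and zero sections for $j\notin I$. Therefore
\begin{equation}\label{semipos}
\langle\beta^I_i,\kappa\rangle\geq0\qquad\text{for all }i\in I\in\cI.
\end{equation}
Define $p_m$ and $D_m$ by the formulae \eqref{pD}, with each $\rho_j(u)$ replaced by $x_j$. For $0<\epsilon<1$ put
\[
\Omega_\epsilon:=\big\{q\in\check T\ :\ |q^{\beta^I_i}|<\epsilon^n\text{ for all }i\in I\in\cI\big\}.
\]
This set is the preimage of a convex open set under $\log|\cdot|$, so it is a connected Reinhardt domain, and it is preserved by $\sigma$. It meets $\check G$, because for small $s>0$ it contains the point $s^\xi:d\mapsto s^{\langle d,\xi\rangle}$.

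\subsection{The key estimate}
The next lemma is the only place where semi-positivity is used.

\begin{lem}\label{estimate}
Suppose that $p_m(u)\in\Omega_\epsilon$, and let $M:=\max(1,|x_1|,\dots,|x_n|)$. Then there is $I\in\cI$ such that $|x_i|<\epsilon M$ for all $i\in I$.
\end{lem}
\begin{proof}
Put $c_j:=0$ if $|x_j|<\epsilon M$, and $c_j:=1$ otherwise. Choose a vertex of the polytope $\{a\in\mathbb{R}^n_{\geq0}:\sum_ja_j\rho_j=\xi\}$ at which $\sum_jc_ja_j$ is minimal. Its support is some $I\in\cI$. Let $d:=\sum_{i\in I}c_i\beta^I_i$, so that $d_i=c_i$ for $i\in I$.

For $j\notin I$ and small $s>0$, we stay in the polytope if we add $s$ to $a_j$ and subtract $s\langle\beta^I_i,\rho_j\rangle$ from each $a_i$ with $i\in I$. This changes the minimised function by $s(c_j-d_j)$. Hence $d_j\leq c_j$ for every $j$. Since $|x_j|\leq M$ and $M\geq1$, we get from \eqref{semipos}
\[
|p_m(u)^d|=M^{\langle d,\kappa\rangle}\prod_j\Big(\frac{|x_j|}M\Big)^{d_j}\geq\prod_j\Big(\frac{|x_j|}M\Big)^{c_j}\geq\epsilon^n.
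\]
If some $c_i$ with $i\in I$ were $1$, the left-hand side would be a nonempty product of numbers smaller than $\epsilon^n$. So $c_i=0$ for all $i\in I$.
\end{proof}

Each $x_j-m_j$ is a linear combination of the $x_i-m_i$ with $i\in I$. So there is a constant $C\geq1$ such that
\begin{equation}\label{linear}
\max_j|x_j|\leq C\big(\max_{i\in I}|x_i|+\|m\|\big)\qquad\text{for all }u,\ m\text{ and }I\in\cI.
\end{equation}
We fix $\Omega:=\Omega_{1/(2C)}$.

\begin{lem}\label{proper}
If $p_m(u)\in\Omega$, then $M\leq1+2C\|m\|$. The map $\Phi(u,m):=(p_m(u),m)$, defined where no $x_j$ vanishes, is proper with finite fibres over $\Omega\times\CC^n$.
\end{lem}
\begin{proof}
Lemma \ref{estimate} and \eqref{linear} give $\max_j|x_j|\leq M/2+C\|m\|$, which implies the bound. Over a compact subset of $\Omega\times\CC^n$ the $x_j$, and hence $u$, are therefore bounded. The $x_j$ are also bounded away from zero, because $\prod_jx_j^{\zeta_j}=p_m(u)^\zeta$ and all $\zeta_j$ are positive. So $\Phi$ is proper. Its fibres are compact affine varieties, hence finite.
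\end{proof}

\subsection{Summing the residues}
We use the following classical fact on traces of holomorphic forms \cite[Chapter 5, Section 1]{GH}. Let $\Phi$ be a proper holomorphic map with finite fibres between open subsets of $\CC^k$, and let $h$ be holomorphic on its source. Then the function
\[
y\mapsto\sum_{\Phi(w)=y}\frac{h(w)}{\det d\Phi(w)},
\]
defined at the regular values of $\Phi$, extends holomorphically to the whole target.

\begin{pro}\label{summation}
For $f\in\CC[\ft]$, the series $\sum_dR_d(f;m)q^d$ converges absolutely on $\Omega\times\CC^n$ to a holomorphic function. If $q\in\Omega$ and $D_m$ has no zero on $p_m^{-1}(q)$, then
\begin{equation}\label{summed}
\sum_{d\in\chi(T)^\vee}R_d(f;m)\,q^d=\sum_{u\in p_m^{-1}(q)}\frac{f(u)}{D_m(u)\prod_jx_j(u)}.
\end{equation}
\end{pro}
\begin{proof}
In the coordinates $q_a=q^{\beta_a}$ the Jacobian of $\Phi$ is $q_1\cdots q_rD_m$. By Lemma \ref{proper} and the fact above, the right-hand side of \eqref{summed} extends to a holomorphic function $B(q,m)$ on $\Omega\times\CC^n$. It has an absolutely convergent Laurent expansion $\sum_db_d(m)q^d$, with each $b_d$ holomorphic on $\CC^n$. Since $R_d(f;m)$ is a polynomial, it suffices to prove that $b_d(m)=R_d(f;m)$ for generic $m$. Fix such an $m$.

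For $I\in\cI$ consider the functions
\[
y_i:=p_m(u)^{\beta^I_i}=x_i\prod_{j\notin I}x_j^{\langle\beta^I_i,\rho_j\rangle},\qquad i\in I.
\]
Near $u_I$ each $y_i$ is $x_i$ times a unit. So $y=(y_i)_{i\in I}$ identifies a neighbourhood $O_I$ of $u_I$ with a polydisc centred at the origin. We take the $O_I$ disjoint, and such that $x_j$ has no zero on $O_I$ for $j\notin I$. On $O_I$ we can write
\begin{equation}\label{hI}
\frac{f\,dx_I}{\prod_jx_j}=h_I(y)\bigwedge_{i\in I}\frac{dy_i}{y_i}
\end{equation}
with $h_I$ holomorphic on the polydisc. Where no $y_i$ vanishes, $\bigwedge_i dy_i/y_i=D_m\,dx_I$. At those points we therefore have $D_m\neq0$ and $h_I=f/(D_m\prod_jx_j)$.

Let $\epsilon$ be sufficiently small and let $q\in\Omega_\epsilon$. By Lemmas \ref{estimate} and \ref{proper}, each point of $p_m^{-1}(q)$ satisfies $|x_i|<\epsilon(1+2C\|m\|)$ for all $i$ in some $I\in\cI$. It therefore lies in $O_I$. Conversely, each $O_I$ contains exactly one point of $p_m^{-1}(q)$, given by $y_i=q^{\beta^I_i}$. Hence
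\[
B(q,m)=\sum_{I\in\cI}h_I\big((q^{\beta^I_i})_{i\in I}\big)\qquad\text{on }\Omega_\epsilon.
\]
By uniqueness of Laurent expansions, $b_d(m)$ is the sum over $I$ of the coefficients of the monomial $\prod_{i\in I}y_i^{d_i}$ in $h_I$. This monomial equals $\prod_jx_j^{d_j}$. Since the $y_i/x_i$ are units, a small torus $\Gamma_I$ is homotopic to a torus $\{|y_i|=\text{const}\}$ in the complement of $\prod_iy_i=0$. By Cauchy's formula and \eqref{hI}, the coefficient is
\[
\frac1{(2\pi\sqrt{-1})^r}\int_{\Gamma_I}\frac{f\,dx_I}{\prod_jx_j^{1+d_j}}.
\]
Summing over $I$ gives $b_d(m)=R_d(f;m)$.
\end{proof}

\subsection{The formula}
\begin{theorem}[Vafa-Intriligator formula]\label{main}
Let $(V,T,\xi)$ be semi-positive and let $P\in A^\ast_G(\mathrm{pt})$. The sum \eqref{VIsum} defines a rational function on $\check T$, and $\PB\circ\sigma$ restricts to a rational function on $\check G$. The domain of convergence of $\PG$ is nonempty. At each of its points this restriction is regular and
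\[
\PG(q)=\PB(\sigma(q)).
\]
\end{theorem}
\begin{proof}
The number $D_{\mathfrak{A}}(\zeta)$ is the determinant of a positive definite matrix, so $D_{\mathfrak{A}}$ is not identically zero. Hence $p$ is dominant, and it is finite \'etale over a dense Zariski open subset of $\check T$. There \eqref{VIsum} is the trace under $p$ of a rational function, so it is rational.

Recall that a rational function on a smooth variety is regular wherever it has a holomorphic extension. Apply Proposition \ref{summation} with $m=0$ and $f=P\prod_{\alpha\in\Delta}\alpha$. It shows that $\PB$ is regular on $\Omega$, where it equals $\sum_dR_d(f;0)q^d$. Since $\Omega$ is preserved by $\sigma$ and meets $\check G$, the function $\PB\circ\sigma$ restricts to a rational function on $\check G$.

For $q\in\Omega\cap\check G$, evaluate this absolutely convergent series at $\sigma(q)$ and group its terms by the image $\delta$ of $d$. By Corollary \ref{noneq} the result is $\PG(q)$. So $\PG$ converges absolutely on $\Omega\cap\check G$, and the formula holds there.

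The domain of convergence of $\PG$ is logarithmically convex, hence connected, and the sum is holomorphic on it. By the identity theorem, the sum is a holomorphic extension of the rational function $(\PB\circ\sigma)|_{\check G}$ to this whole domain. That function is therefore regular there and equal to $\PG$.
\end{proof}

\begin{rem}
The last paragraph of the proof also shows that $\PB$ is regular, as a function on $\check T$, on the whole domain of convergence of the toric series $\sum_dR_d(f;0)q^d$.
\end{rem}

\begin{rem}
The formula also determines the sum at a boundary point $q$ where $\PG$ converges absolutely. Only nonnegative combinations of the $\beta^I_i$ contribute to the series, and $\xi$ is positive on each $\beta^I_i$. So the points $s^\xi q$ with $0<s<1$ lie in the domain of convergence. By dominated convergence, $\PG(q)$ is the limit of the values there as $s\to1$.
\end{rem}

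\begin{ex}[Regularity needs the restriction to $\check G$]\label{example}
Let $G=\mathrm{GL}_2\times\CC^\ast$ act on $V=\mathrm{Mat}_{2\times2}\oplus\mathrm{Mat}_{2\times2}\oplus\CC$ by
\[
(g,s)\cdot(A,B,c):=(gA,\ sBg^{-1},\ sc),
\]
and let $\xi(g,s):=s\det g$. In coordinates $(u_1,u_2,v)$ on $\ft$, the weights are $u_1$, $u_2$, $v-u_1$, $v-u_2$, each twice, and $v$. They lie in an open half-space.

A point is $G$-semistable when $A$ is invertible and $(B,c)\neq0$. It is $T$-semistable when both rows of $A$ are nonzero and $(B,c)\neq0$. Both actions are free. The elements of $\cI$ give the bases $\{u_1,u_2,v\}$ and $\{u_1,u_2,v-u_a\}$. The cone of each contains $\kappa=5v$, so the triple is semi-positive.

Put $t_a:=u_a/(v-u_a)$. The map $p$ has components $q_1=t_1^2$, $q_2=t_2^2$ and $q_0=v(v-u_1)^2(v-u_2)^2$, and
\[
D_{\mathfrak{A}}\prod_j\rho_j=20\,v^2u_1u_2(v-u_1)(v-u_2).
\]
Take $P=u_1u_2\big(v(u_1+u_2)-2u_1u_2\big)$. For generic $q$ each choice of $(t_1,t_2)$ gives five points of $p^{-1}(q)$, and we find
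\[
\PB(q)=-\frac{q_1-q_2}{4}\sum_{t_1^2=q_1}\sum_{t_2^2=q_2}\frac{t_1-t_2}{(1+t_1)^2(1+t_2)^2}=\frac{2(q_1-q_2)^2}{(1-q_1)^2(1-q_2)^2}.
\]
Here $\check G=\{q_1=q_2\}$, and $\sigma$ changes the signs of $q_1$ and $q_2$. By Theorem \ref{main} the series $\PG$ is identically zero, so it converges on all of $\check G=\sigma(\check G)$. As a function on $\check T$, however, $\PB$ is not regular where $q_1=q_2=1$.
\end{ex}

\begin{thebibliography}{CCIT20}
\bibitem[AB84]{AB} M. Atiyah and R. Bott, \textit{The moment map and equivariant cohomology}, Topology 23 (1984).
\bibitem[Bat93]{Bat} V. Batyrev, \textit{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993).
\bibitem[Ber94]{Ber} A. Bertram, \textit{Towards a Schubert calculus for maps from a Riemann surface to a Grassmannian}, Internat. J. Math. 5 (1994).
\bibitem[BCK05]{BCK} A. Bertram, I. Ciocan-Fontanine and B. Kim, \textit{Two proofs of a conjecture of Hori and Vafa}, Duke Math. J. 126 (2005).
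\bibitem[Bor05]{Bor} L. Borisov, \textit{Higher Stanley-Reisner rings and toric residues}, Compos. Math. 141 (2005).
\bibitem[CKL17]{CKL} H.-L. Chang, Y.-H. Kiem and J. Li, \textit{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. 308 (2017).
\bibitem[CKM14]{CKM} I. Ciocan-Fontanine, B. Kim and D. Maulik, \textit{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014).
\bibitem[CCIT20]{CCIT} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, \textit{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020).
\bibitem[ES89]{ES} G. Ellingsrud and S. A. Str{\o}mme, \textit{On the Chow ring of a geometric quotient}, Ann. of Math. 130 (1989).
\bibitem[Giv98]{Giv} A. Givental, \textit{A mirror theorem for toric complete intersections}, in Topological field theory, primitive forms and related topics, Progr. Math. 160 (1998).
\bibitem[GW08]{GW} E. Gonz\'alez and C. Woodward, \textit{Quantum Witten localization and abelianization for qde solutions}, arXiv:0811.3358.
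\bibitem[GP99]{GP} T. Graber and R. Pandharipande, \textit{Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem[GH78]{GH} P. Griffiths and J. Harris, \textit{Principles of algebraic geometry}, Wiley (1978).
\bibitem[HL14]{HL} D. Halpern-Leistner, \textit{On the structure of instability in moduli theory}, arXiv:1411.0627.
\bibitem[Iri09]{Iri} H. Iritani, \textit{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).
\bibitem[Kar05]{Kar} K. Karu, \textit{Toric residue mirror conjecture for Calabi-Yau complete intersections}, J. Algebraic Geom. 14 (2005).
\bibitem[Mad14]{Mad} Z. Maddock, \textit{A ratio of integration between quotients in geometric invariant theory}, Transform. Groups 19 (2014).
\bibitem[MO07]{MO} A. Marian and D. Oprea, \textit{Virtual intersections on the Quot scheme and Vafa-Intriligator formulas}, Duke Math. J. 136 (2007).
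\bibitem[Mar00]{Mar} S. Martin, \textit{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.
\bibitem[Ont25]{Ont} R. Ontani, \textit{A Vafa-Intriligator formula for semi-positive quotients of linear spaces}, arXiv:2505.17845.
\bibitem[OSX25]{OSX} R. Ontani, S. Sinha and W. Xu, \textit{Intersection theory of Hyperquot schemes on curves}, arXiv:2512.00578.
\bibitem[SGA3]{SGA} M. Demazure and A. Grothendieck, \textit{Sch\'emas en groupes II}, Lecture Notes in Math. 152 (1970).
\bibitem[Sie04]{Sie} B. Siebert, \textit{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in Frobenius manifolds, Aspects Math. E36 (2004).
\bibitem[ST97]{ST} B. Siebert and G. Tian, \textit{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. 1 (1997).
\bibitem[SV04]{SV} A. Szenes and M. Vergne, \textit{Toric reduction and a conjecture of Batyrev and Materov}, Invent. Math. 158 (2004).
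\bibitem[Web18]{Web} R. Webb, \textit{The abelian-nonabelian correspondence for $I$-functions}, arXiv:1804.07786.
\end{thebibliography}

\end{document}
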